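# Synthetic Controls with Perfect Pre-Treatment Fit

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the bias of the Synthetic Control (SC) estimator conditional on a perfect pre-treatment fit, in a Gaussian linear factor model with $J$ controls and $T$ pre-treatment periods. The standard justification of the method takes this bias to be of order roughly $T^{-1/2}$. We show that it is generally much larger, even when the treated unit lies well inside the convex hull of the controls. With $J$ fixed, conditioning on a fit of any quality leaves the asymptotic bias unchanged. With $J>T$, an exact fit has positive probability, and all exactly fitting weights have approximately the same bias, which we characterize. Under overlap, and if equal weights are biased, its exact order is $1/\log(eJ/T)$. When $J$ is proportional to $T$, conditioning on a perfect fit therefore gives a non-vanishing bias to an estimator that is otherwise asymptotically unbiased.

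**Keywords:** synthetic control; pre-treatment fit; conditional bias; linear factor model; conic integral geometry

**JEL Codes:** C13; C21; C23

## 1 Introduction

The Synthetic Control (SC) method of Abadie and Gardeazabal (2003) and Abadie, Diamond and Hainmueller (2010, 2015) compares a treated unit with a convex combination of controls chosen to reproduce its past. The theoretical case for it rests on a bound in Abadie et al. (2010). Under a linear factor model, if the weights reproduce all $T$ pre-treatment outcomes, the bias is bounded by a term of order $J^{1/p}T^{-1/2}$, where $J$ is the number of controls and the shocks have $p$ moments. This is commonly read as a statement conditional on a perfect fit. Researchers are accordingly advised to inspect the fit and to proceed only if it is good (Abadie et al., 2015; Abadie, 2021).

The conditional statement has not been proved. The argument for the bound uses the fit to express the error in terms of the shocks, and then evaluates their *unconditional* moments. But a perfect fit is an event about those shocks. To our knowledge, the bias given this event has never been derived. In this paper we derive it for the Gaussian factor model.

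We build on an idea of Ferman and Pinto (2021), who study the opposite case of imperfect fit. They observe that the population SC objective $Q$ is the sum of a mismatch in factor loadings and a ridge penalty created by the idiosyncratic shocks. Moving from weights that match the loadings towards equal weights costs a second-order amount in the first term and saves a first-order amount in the second. The limiting weights are therefore biased. We show that the same objective governs the event of a perfect fit, where this bias was thought to disappear.

For $J\le T+1$, the weights given a perfect fit have a density exactly proportional to $Q^{-(T+1)/2}$. With $J$ fixed, they converge to the biased limit of Ferman and Pinto, and this holds uniformly over the tolerance that defines a good fit.

Our main result concerns $J\ge T+1$. An exact fit then has positive probability, and it is usually attained by many weight vectors. We show that all of them have nearly the same mismatch, which is determined by a low-dimensional convex program and one scalar equation. If the treated unit is surrounded by controls and differs from their average, this mismatch has exact order $1/\log(eJ/T)$. It does not vanish when $J=O(T)$, and it vanishes only logarithmically when $J$ is a higher power of $T$. In the same designs the estimator is unconditionally asymptotically unbiased (Ferman, 2021). The conclusion extends to an example with non-random factors that satisfies the assumptions of Abadie et al. (2010).

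Several papers come close to this question. Botosaru and Ferman (2019) extend the original bound to imperfect balance on covariates, and Ben-Michael, Feller and Rothstein (2021) give high-probability bounds that allow imperfect fit. Neither derives a conditional law. Ferman and Pinto (2021) warn that a fit obtained by over-fitting need not remove the bias, but they accept the conditional reading when $T$ is large relative to $J$. Ferman and Pinto (2017) discuss how screening on fit affects placebo tests, and Roth (2022) analyzes pre-testing in difference-in-differences (DID). Pickett, Hill and Cowan (2026) find in simulations that pre-treatment imbalance predicts bias poorly.

Our proofs use the conic integral geometry presented in Amelunxen et al. (2014) and McCoy and Tropp (2014). The probability that a Gaussian polytope contains a point was computed by Wendel (1962) and Kabluchko and Zaporozhets (2020) for identically distributed vertices. We need heterogeneous, correlated vertices, and we need to locate the weights as well.

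Section 2 sets out the model and Section 3 states the results. Section 4 works through an example, Section 5 draws implications for practice, and Section 6 concludes. Proofs are in the Appendix.

## 2 Base Model

There are units $j=0,\dots,J$, with $J\ge2$. Unit 0 is treated after period $T$, and the others are never treated.

**Assumption 1 (potential outcomes).** Untreated and treated outcomes are
$$y^N_{jt}=\delta_t+\lambda_t\mu_j+\epsilon_{jt},\qquad y^I_{jt}=\alpha_{jt}+y^N_{jt},$$
where $\lambda_t$ is a $1\times F$ vector of common factors, and $\delta_t$, $\mu_j$ and $\alpha_{jt}$ are fixed.

**Assumption 2 (common and idiosyncratic shocks).** For $t\le T$, the $\lambda_t$ are i.i.d. $N(0,\Omega)$ with $\Omega$ positive definite. The $\epsilon_{jt}$ are i.i.d. $N(0,\sigma^2)$ with $\sigma>0$, independent of the factors. For $t>T$, factors and shocks are independent of the pre-treatment data, with $\mathbb E[\epsilon_{jt}]=0$ and $\mathbb E[\lambda_t]=\omega_t$.

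Selection on unobservables corresponds to $\omega_t\ne0$. Let $\Delta$ be the simplex of weights on the controls. Define the standardized loadings and the *mismatch* of $w\in\Delta$ by
$$d_j=\Omega^{1/2}(\mu_j-\mu_0)/\sigma,\qquad d(w)=\sum_{j=1}^J w_jd_j .$$
Equal weights, which DID uses, have mismatch $\bar d=J^{-1}\sum_jd_j$.

**Assumption 3 (bounded loadings).** $\|d_j\|\le B$ for all $j$, where $B\ge1$.

Let $X$ be the $T\times J$ matrix with entries $(y_{jt}-y_{0t})/\sigma$. The SC weights $\hat w$ minimize $\|Xw\|^2/T$ over $\Delta$, and $R$ denotes the minimum. The estimator is $\hat\alpha_{0t}=y_{0t}-\sum_j\hat w_jy_{jt}$. For any event $\mathcal A$ determined by the pre-treatment data,
$$\mathbb E[\hat\alpha_{0t}-\alpha_{0t}\mid\mathcal A]=-\sigma\,\omega_t\Omega^{-1/2}\,\mathbb E[d(\hat w)\mid\mathcal A],\qquad t>T. \tag{1}$$
It is therefore enough to study the mismatch.

Put $r=F+1$ and $u_j=(1,d_j')'$, and let $U$ be the $J\times r$ matrix with rows $u_j'$. The rows of $X$ are i.i.d. $N(0,S)$ with $S=I+UU'$. The objective of Ferman and Pinto (2021), divided by $\sigma^2$, is
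$$Q(w)=w'Sw=1+\|d(w)\|^2+\|w\|^2. \tag{2}$$
Write $\bar w$ for its minimizer on $\Delta$. As they show, $d(\bar w)\neq0$ unless $\bar d=0$. Indeed, if $d(\bar w)=0$, the first-order conditions say that $\bar w$ minimizes $\|w\|^2$, so $\bar w$ is the vector of equal weights.

Let $\mathcal W=\{w\in\Delta:Xw=0\}$, and let $\mathcal P=\{\mathcal W\ne\varnothing\}$ be the event of a perfect fit. Stacking the pre-treatment periods, every $w\in\mathcal W$ satisfies
$$\mu_0-\sum_jw_j\mu_j=(\lambda'\lambda)^{-1}\lambda'\Big(\sum_jw_j\epsilon_j-\epsilon_0\Big). \tag{3}$$
Abadie et al. (2010) bound the contribution of the controls to (3) and treat the contribution of $\epsilon_0$ as having mean zero. Both steps use unconditional moments, whereas (3) holds only on $\mathcal P$.

One failure of the conditional reading is immediate. If all controls share a loading different from $\mu_0$ and $J\ge T+1$, a perfect fit can occur, yet all weights are equally biased. The substantive question is what happens when the controls can easily reconstruct $\mu_0$. Some of our results use the following condition to express this.

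**Assumption 4 (overlap).** For some $\rho>0$ and every unit vector $e\in\mathbb R^F$, at least $\rho J$ controls satisfy $e'd_j\le-\rho$.

The constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend only on $F$ and $B$, and on $\rho$ when Assumption 4 is used.

## 3 Main results

### 3.1 Conditional bias with few control units

When $J\le T$, an exact fit has probability zero. We therefore condition on $R\le\eta$, first with a vanishing tolerance $\eta$ and then with an arbitrary one.

**Proposition 1.** Suppose Assumptions 1 and 2 hold and $J\le T+1$. As $\eta\downarrow0$, the law of $\hat w$ given $R\le\eta$ converges in total variation to the law on $\Delta$ with density proportional to
$$Q(w)^{-(T+1)/2}. \tag{4}$$
If $J=T+1$, then $\Pr(\mathcal P)>0$ and (4) is the law of $\hat w$ given $\mathcal P$.

The intuition is that $Q(w)$ is the variance of the gap between the treated and the synthetic unit. The weights most likely to produce $T$ zero gaps are those with the smallest variance. These are not the weights with the smallest mismatch. The proof, in Appendix A.1.1, uses the classical distribution of regression coefficients with Gaussian regressors (Kshirsagar, 1961).

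**Proposition 2.** Suppose Assumptions 1 and 2 hold, with $J$ and the loadings fixed. There are constants $C,c$, depending only on $S$, such that for all $T\ge J$ and $\varepsilon>0$,
$$\sup_{\eta>0}\ \Pr\big(\|\hat w-\bar w\|>\varepsilon\ \big|\ R\le\eta\big)\le C\,T^{(J-1)/2}e^{-cT\varepsilon^2}.$$

By (1), the bias given $R\le\eta_T$ converges to $-\sigma\omega_t\Omega^{-1/2}d(\bar w)$ for every sequence of tolerances $\eta_T>0$. This is the unconditional asymptotic bias. No requirement on the fit, however strict, reduces it. The proof is in Appendix A.1.2.

**Remark 1.** The proofs of Propositions 1 and 2 use only that the rows of $X$ are i.i.d. centered Gaussian with a positive definite covariance $S$. They therefore allow shocks that are heteroskedastic and correlated across units, with $Q(w)=w'Sw$.

### 3.2 Conditional bias with many control units

Now let $J\ge T+1$. The event $\mathcal P$ has positive probability, and $\mathcal W$ is a random polytope. We describe all of its elements at once, so the results do not depend on how ties are broken.

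Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For $s\ge1$, $z\in\mathbb R$ and $\theta\in\mathbb R^r$, define
$$\psi_s(z)=\Phi(z)+\phi(z)\int_0^\infty e^{-zx-x^2/(2s^2)}\,dx,$$
$$\Lambda(s,\theta)=\frac{s^2-1}{2}\|\theta\|^2+\sum_{j=1}^J\log\psi_s(\theta'u_j)-(T+1)\log s .$$
For $s>1$, the function $\Lambda(s,\cdot)$ is strongly convex. Let $\theta(s)$ be its minimizer, and consider the scalar equation
$$\sum_{j=1}^J\left(1-\frac{\Phi(\theta(s)'u_j)}{\psi_s(\theta(s)'u_j)}\right)=T+\frac12 . \tag{5}$$
Given a solution $s$, write $\theta=\theta(s)=\theta_0\,(1,d^{\dagger\prime})'$. This defines $d^\dagger\in\mathbb R^F$.

**Proposition 3.** Suppose Assumptions 1 to 3 hold, $J\ge T+1$, $\log J\le\sqrt T$, and $T$ exceeds a constant depending on $F$ and $B$. Then (5) has a solution $s\ge\sqrt2$. For any such solution, $\theta_0>0$,
$$\big|\log\Pr(\mathcal P)-\Lambda(s,\theta)\big|\le C\sqrt T\log J,$$
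and, for all $\varepsilon>0$,
$$\Pr\Big(\sup_{w\in\mathcal W}\|d(w)-d^\dagger\|>\varepsilon\ \Big|\ \mathcal P\Big)\le\exp\big(C\sqrt T\log J-cT\varepsilon^2\big). \tag{6}$$

Given a perfect fit, every fitting weight vector thus has mismatch $d^\dagger$, up to an error of order $T^{-1/4}\sqrt{\log J}$. No overlap condition is needed. The proof, in Appendix A.1.3, regards $Q$ as a squared length. A perfect fit is then the event that a uniformly random subspace meets a cone whose shape is determined by $Q$.

The next result gives the size of $d^\dagger$. Let $L=\log(eJ/T)$.

**Proposition 4.** Under the conditions of Proposition 3:

(i) $\|d^\dagger\|^2\le d^{\dagger\prime}\bar d$.

(ii) $\|d^\dagger\|\ge c\,\|\bar d\|/L$.

(iii) If Assumption 4 holds, then $\|d^\dagger\|\le C/L$.

In particular, suppose that Assumption 4 holds, $\|\bar d\|\ge\rho$, and $(\log J)^6/T\to0$. Then, for all large $T$ and every measurable choice of $\hat w\in\mathcal W$,
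$$\frac{c}{\log(eJ/T)}\ \le\ \big\|\mathbb E[d(\hat w)\mid\mathcal P]\big\|\ \le\ \frac{C}{\log(eJ/T)} . \tag{7}$$

With one factor and $\omega_t\ne0$, (7) is the order of the bias itself. With several factors, it is the order of the bias for the least favorable direction of $\omega_t$. If $J=O(T)$, parts (i) and (ii) give $\|d^\dagger\|\asymp\|\bar d\|$. Conditional on a perfect fit, SC then recovers the loadings asymptotically *if and only if the simple average of the controls already does*.

The intuition is that of Ferman and Pinto (2021), with volume in the place of variance. For a perfect fit, the path of the treated unit must land in the convex hull of the controls, and that hull is thickest near their average. Moving from zero mismatch towards the average gains a first-order amount of volume. It costs only a second-order amount of likelihood, because $\epsilon_0$ can absorb the difference by aligning with the factors. The proof is in Appendix A.1.4.

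**Remark 2.** The bias in (7) is caused by the conditioning. Under Assumption 4, the unconditional mismatch satisfies $\|d(\hat w)\|^2=O_p(1/J+\sqrt{\log J/T})$. This is a special case of the consistency shown by Ferman (2021), and Appendix A.2 gives a short verification.

**Remark 3.** There is no conflict with bounds that hold with high unconditional probability, because $\mathcal P$ is rare. Whatever the loadings, if $T\ge2\log J$ then
$$\Pr(\mathcal P)\le3e^{T/2}\,(2\log J/T)^{(T-F)/2}$$
(Appendix A.2). The argument based on (3) correctly shows that a perfect fit *and* a large mismatch are unlikely to occur together. It does not show that a large mismatch is unlikely *given* a perfect fit.

**Remark 4.** Propositions 1 to 4 apply, with $T-1$ in place of $T$, to the demeaned SC estimator in a model with unit fixed effects. Demeaning removes these effects, and an orthogonal change of the time coordinates leaves $T-1$ i.i.d. rows. The statements about $\mathcal P$ and $\mathcal W$ also allow serial correlation that is common to factors and shocks. This replaces $X$ by $AX$ with $A$ invertible, which leaves $\mathcal W$ unchanged.

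### 3.3 Model with non-random common factors

Abadie et al. (2010) take the factors to be fixed and bounded, with a second-moment matrix bounded away from singularity. One might suspect that our results arise because the conditioning makes random factors degenerate. This is not so.

**Proposition 5.** Let $F=1$ and fix $\Omega>0$ in the definition of $d_j$. Suppose that Assumptions 1 and 3 hold, $J\ge T+1$, and $(\log J)^6/T\to0$. For all large $T$ there is a number $\ell_T$, with $c\,\Omega\le\ell_T^2\le2\Omega$, that has the following property. If $\lambda_t=(-1)^t\ell_T$ is non-random and the shocks are i.i.d. $N(0,\sigma^2)$, then
$$\Pr\Big(\sup_{w\in\mathcal W}|d(w)-d^\dagger|>CT^{-1/4}\sqrt{\log J}\ \Big|\ \mathcal P\Big)\le\frac1T .$$

Under Assumption 4 and $|\bar d|\ge\rho$, the conditional bias in this model has exact order $1/\log(eJ/T)$. For $J$ polynomial in $T$, the conditional reading of the classical bound would make it $O(T^{-1/2+a})$ for every $a>0$. The proof is in Appendix A.1.5.

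## 4 Illustration

Let $F=1$. Suppose three quarters of the controls have $d_j=1$ and one quarter have $d_j=-1$. Assumption 4 holds, and the mismatch of DID is $\bar d=1/2$.

With $J$ fixed, minimizing (2) gives $d(\bar w)=2/(3J+4)$. By Proposition 2, this is the limit with or without conditioning on the fit. It is small when $J$ is large.

Now let $J/T\to\kappa\in(0,1]$ with $J\le T+1$, and apply Proposition 1. Under the uniform law on $\Delta$, the mismatch $d$ has density proportional to $(1-d)^{J/4-1}(1+d)^{3J/4-1}$, and $\mathbb E[\|w\|^2\mid d]\le8/J$. By Markov's inequality, (4) multiplies this density by $(1+d^2)^{-(T+1)/2}$, up to factors bounded away from zero and infinity. Laplace's method shows that $d$ converges to the maximizer of the strictly concave function
$$-\tfrac12\log(1+d^2)+\kappa\big[\tfrac14\log(1-d)+\tfrac34\log(1+d)\big],\qquad |d|<1 .$$
The maximizer solves $d(1-d^2)=\kappa(\tfrac12-d)(1+d^2)$, and it is positive for every $\kappa>0$.

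At $J=T+1$ the limit is $2-\sqrt3\approx0.27$. Given a perfect fit, SC retains about 54 percent of the bias of DID. Without the conditioning, its bias tends to zero.

## 5 Recommendations

Pre-treatment fit remains useful as evidence about the *model*. A close fit over many periods suggests that idiosyncratic shocks are small and that the loadings can be matched, and these features do imply a small bias. Our results show that the fit offers no protection beyond this. For given parameters, the samples that happen to fit well are asymptotically no less biased than the others. A justification of SC should therefore be stated in terms of the size of the shocks and the position of the treated unit among the controls.

When there are more controls than periods, an exact fit should not be cited as a guarantee against time-varying confounders. Changing the rule that selects among exactly fitting weights does not help, since (6) covers all of them.

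It is also useful to report the DID estimate. With one factor, Proposition 4(i) places the conditional bias of SC, up to the error in (6), between zero and the bias of DID. A gap between the two estimates then suggests the direction of the bias that remains.

## 6 Conclusion

We have derived the behavior of the SC estimator conditional on a perfect pre-treatment fit. With a fixed donor pool, the conditioning leaves the bias found by Ferman and Pinto (2021) intact. With more donors than periods, it produces a bias of exact order $1/\log(eJ/T)$ in designs where the estimator is otherwise asymptotically unbiased. The results rely on Gaussian shocks. We have not treated other distributions, or approximate fits with $J>T+1$.

## A Appendix

### A.1 Proof of the Main Results

#### A.1.1 Proposition 1

Parametrize the affine hull of $\Delta$ by $\beta=(w_1,\dots,w_{J-1})$. Then $Xw=X_J+Z\beta$, where $Z$ has columns $X_j-X_J$. Let $\Sigma$ be the covariance of a row of $Z$. Let $\beta^\circ$ minimize $Q$ on the affine hull, with value $Q^\circ$, so that $Q(w)=Q^\circ+h'\Sigma h$ with $h=\beta-\beta^\circ$. The vector $X_J+Z\beta^\circ$ is $N(0,Q^\circ I)$ and independent of $Z$.

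Let $\tilde w$, with coordinates $\tilde\beta$, minimize $\|Xw\|^2/T$ on the affine hull, with value $\tilde R$. By normal regression theory, $\tilde\beta\mid Z\sim N(\beta^\circ,Q^\circ(Z'Z)^{-1})$, and $\tilde R$ is independent of $(Z,\tilde\beta)$. If $J=T+1$, then $\tilde R=0$.

Integrating against the Wishart density of $A=Z'Z$, the density of $\tilde\beta$ is proportional to
$$\int_{A\succ0}(\det A)^{(T-J+1)/2}\exp\Big\{-\tfrac12\operatorname{tr}\big[(\Sigma^{-1}+hh'/Q^\circ)A\big]\Big\}\,dA .$$
This is proportional to $\det(\Sigma^{-1}+hh'/Q^\circ)^{-(T+1)/2}$, and hence to $Q(w)^{-(T+1)/2}$.

We have $R=\tilde R+D$, where $D=T^{-1}\min_{w\in\Delta}\|Z(\beta-\tilde\beta)\|^2$. The variable $D$ is independent of $\tilde R$ and vanishes exactly when $\tilde w\in\Delta$, in which case $\hat w=\tilde w$. For measurable $E\subset\Delta$,
$$\Pr(\tilde w\in E,\ R\le\eta)=\Pr(\tilde w\in E)\Pr(\tilde R\le\eta),$$
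$$\Pr(\tilde w\notin\Delta,\ R\le\eta)\le\Pr(0<D\le\eta)\Pr(\tilde R\le\eta).$$
Since $\Pr(0<D\le\eta)\to0$, the first claim follows. If $J=T+1$, then $\mathcal P=\{\tilde w\in\Delta\}$ almost surely, which gives the second. ∎

#### A.1.2 Proposition 2

We may assume that $T$ is large and $\varepsilon\le2$. Let $b=S\bar w/Q(\bar w)$. Optimality of $\bar w$ gives $1\le b'w\le C$ on $\Delta$, with $b'\bar w=1$. For $w\in\Delta$ put $v=w/(b'w)$, so that $v-\bar w\in b^\perp$.

Let $e=X\bar w$, and let $H$ be the restriction of $X$ to $b^\perp$. These are independent, because $\bar w'Sh=0$ for $h\in b^\perp$. Split $e=e_\parallel+e_\perp$ along the $(J-1)$-dimensional range of $H$. Given $H$, the vector $e_\parallel$ is an isotropic Gaussian on that range, with variance $Q(\bar w)$ in each direction. Also, $\|e_\perp\|^2\sim Q(\bar w)\chi^2_{T-J+1}$ is independent of $(H,e_\parallel)$. Moreover,
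$$\|Xw\|^2=(b'w)^2\big(\|e_\perp\|^2+\|e_\parallel+H(v-\bar w)\|^2\big). \tag{A1}$$
With probability at least $1-e^{-cT}$, all singular values of $H$ lie in $[c\sqrt T,C\sqrt T]$ (Davidson and Szarek, 2001). Put $\pi=\Pr(\|e_\perp\|^2\le T\eta)$.

*Upper bound.* By (A1), $R\le\eta$ implies $\|e_\perp\|^2\le T\eta$. Comparing $\hat w$ with $\bar w$ in (A1) gives $\|e_\parallel+H(\hat v-\bar w)\|\le\|e_\parallel\|$. Since $\hat w=\hat v/\sum_j\hat v_j$,
$$\|\hat w-\bar w\|\le C\|\hat v-\bar w\|\le C\|e_\parallel\|/\sigma_{\min}(H).$$
The right side is independent of $\|e_\perp\|$. Hence
$$\Pr(\|\hat w-\bar w\|>\varepsilon,\ R\le\eta)\le Ce^{-cT\varepsilon^2}\pi .$$

*Lower bound.* Let $P=\{v\ge0:b'v=1\}$ and $P_T=\bar w+(P-\bar w)/(2T)$. Each $v\in P_T$ has $\sum_jv_j\ge1-1/(2T)$, so it corresponds to some $w\in\Delta$ with $b'w\le1+1/T$.

On the singular value event, $-H(P_T-\bar w)$ is bounded by a constant and has $(J-1)$-dimensional volume at least $cT^{-(J-1)/2}$. It therefore contains $e_\parallel$ with probability at least $cT^{-(J-1)/2}$. If this happens and $\|e_\perp\|^2\le T\eta(1+1/T)^{-2}$, then $R\le\eta$ by (A1).

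For $a\ge1$, a change of variables gives $\Pr(\chi_k\le x/a)\ge a^{-k}\Pr(\chi_k\le x)$. Applying this with $a=1+1/T$ yields $\Pr(R\le\eta)\ge cT^{-(J-1)/2}\pi$. Dividing the two bounds proves the result. ∎

#### A.1.3 Proposition 3

Let $\mathcal C\subset\mathbb R^n$ be a polyhedral cone, $\Pi_{\mathcal C}$ the projection onto it, and $g\sim N(0,I_n)$. The conic intrinsic volume $\nu_k(\mathcal C)$ is the probability that $\Pi_{\mathcal C}g$ lies in the relative interior of a $k$-dimensional face. We use two published facts.

- *Crofton formula* (Amelunxen et al., 2014, Section 5). If $\mathcal C$ is not a subspace and $G$ is a $T\times n$ standard Gaussian matrix with $T<n$, then $\Pr(\ker G\cap\mathcal C\ne\{0\})=2\sum_{i\ge0}\nu_{T+1+2i}(\mathcal C)$.
- *Steiner formula* (McCoy and Tropp, 2014). The variable $\|\Pi_{\mathcal C}g\|^2$ is a mixture of $\chi^2_k$ laws with weights $\nu_k(\mathcal C)$. Hence, with $\xi=1-s^{-2}$, we have $\sum_ks^k\nu_k(\mathcal C)=\mathbb E\exp(\xi\|\Pi_{\mathcal C}g\|^2/2)$.

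Put $N=T+1$ and $Mv=(v,U'v)$. Since $M'M=S$, we may write $X=GM$, where $G$ is a $T\times(J+r)$ standard Gaussian matrix. Then $\mathcal P=\{\ker G\cap\mathcal K\ne\{0\}\}$, where $\mathcal K=M\mathbb R^J_+$.

Direct integration gives
$$\psi_s(z)=\mathbb E\exp\big(\xi(g-z)_+^2/2\big),\qquad g\sim N(0,1).$$
So $\psi_s\ge1$, and $\log\psi_s$ is convex. Write $z_j=\theta'u_j$.

**Step 1: an upper bound.** We claim that, for all $s\ge1$, $\theta,a\in\mathbb R^r$ and $\beta\ge0$,
$$\Pr(\exists w\in\mathcal W:\ a'U'w\ge0)\le2s^r\exp\Big\{\Lambda(s,\theta)-\frac{s^2-1}{2}\big(\|\theta\|^2-\|\theta+\beta a\|^2\big)\Big\}. \tag{A2}$$
Let $\mathcal C=M\{v\ge0:a'U'v\ge0\}$. This cone is pointed, and the claim is trivial if it equals $\{0\}$. Otherwise the two formulas bound the probability by $2s^{-N}\mathbb E\exp(\xi\|\Pi_{\mathcal C}g\|^2/2)$.

Split $g=(g_1,g_2)\in\mathbb R^J\times\mathbb R^r$, and write $b=U'v$. Maximizing over $v\ge0$ with $a'b\ge0$,
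$$\tfrac12\|\Pi_{\mathcal C}g\|^2=\max_v\Big\{(g_1-U\theta)'v-\tfrac12\|v\|^2+(g_2+\theta)'b-\tfrac12\|b\|^2\Big\}.$$
Adding $\beta a'b\ge0$ and maximizing over $v$ and $b$ separately gives
$$\|\Pi_{\mathcal C}g\|^2\le\sum_j(g_{1j}-z_j)_+^2+\|g_2+\theta+\beta a\|^2 .$$
The terms on the right are independent, and $\mathbb E\exp(\xi\|g_2+m\|^2/2)=s^re^{(s^2-1)\|m\|^2/2}$ for any $m\in\mathbb R^r$. This proves (A2).

**Step 2: auxiliary variables.** Given $(s,z)$, let $V\ge0$ have an atom of mass $\Phi(z)/\psi_s(z)$ at zero, and density $\phi(z)e^{-zx-x^2/(2s^2)}/\psi_s(z)$ on $x>0$. Equivalently, $V=(\tilde g-z)_+$, where $\tilde g$ has density proportional to $\phi(\tilde g)\exp(\xi(\tilde g-z)_+^2/2)$.

Write $h_s(z)=\mathbb EV$ and $p=\Pr(V>0)$. Differentiation gives $(\log\psi_s)'=-\xi h_s$, so $h_s$ is nonincreasing when $s>1$. Since $\psi_s\ge1$, we have $p\ge1-\Phi(z)$. Integration by parts gives
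$$p=z\,\mathbb EV+s^{-2}\,\mathbb EV^2. \tag{A3}$$

We also need the bound
$$\log\mathbb Ee^{\tau(V-\mathbb EV)}\le C\tau^2s\,\mathbb EV\qquad\text{for }|\tau|\le1/s. \tag{A4}$$
Letting $\tau\to0$, it implies $\operatorname{Var}V\le Cs\,\mathbb EV$.

To prove (A4), suppose first that $z\le0$. The law of $\tilde g$ is strongly log-concave with parameter $s^{-2}$, and $V$ is a 1-Lipschitz function of $\tilde g$. By the Bakry–Émery criterion and Herbst's argument (Ledoux, 2001, Chapter 5), the left side of (A4) is at most $\tau^2s^2/2$. Moreover $p\ge1/2$, and $V$ given $V>0$ stochastically dominates $s|N(0,1)|$. Thus $s\le C\,\mathbb EV$, and (A4) follows.

Suppose next that $z>0$. The left side of (A4) is at most
$$\mathbb E[e^{\tau V}-1-\tau V]\le\tfrac12\tau^2\,\mathbb E[V^2e^{|\tau|V}]=\tfrac12\tau^2\,\mathbb EV\cdot\mathbb E[V^*e^{|\tau|V^*}],$$
where $V^*$ has density proportional to $xe^{-zx-x^2/(2s^2)}$. This variable is stochastically smaller than $s\chi_2$, so the last expectation is at most $Cs$. This proves (A4).

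**Step 3: solving equation (5).** Let $s\ge\sqrt2$ and $\theta=\theta(s)$. Let $V_1,\dots,V_J$ be independent variables as in Step 2, with $z=z_j$. Write $h_j=\mathbb EV_j$, $p_j=\Pr(V_j>0)$ and $n(s)=\sum_jp_j$. Equation (5) reads $n(s)=N-\frac12$. The function $n$ is continuous, because $\theta(s)$ is continuous by the implicit function theorem.

The first-order condition for $\theta$ is
$$s^2\theta=\sum_jh_ju_j. \tag{A5}$$
Hence $\theta_0=s^{-2}\sum_jh_j>0$ and
$$d^\dagger=d(w^\dagger),\qquad w_j^\dagger=\frac{h_j}{\sum_kh_k},\qquad z_j=\theta_0(1+d^{\dagger\prime}d_j). \tag{A6}$$
In particular, $\|d^\dagger\|\le B$ and $|z_j|\le(1+B^2)\theta_0$.

Summing (A3) over $j$ and using (A5) gives $n(s)=s^2\|\theta\|^2+s^{-2}\sum_j\mathbb EV_j^2$. By the variance bound, $\sum_j\mathbb EV_j^2\le Cs^3\theta_0+s^4\theta_0^2$. Therefore
$$s^2\|\theta\|^2\le n(s)\le C(s^2\theta_0^2+1). \tag{A7}$$

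Next, $\sum_jw_j^\dagger z_j=\theta_0(1+\|d^\dagger\|^2)\ge\theta_0$. The controls with $z_j\ge\theta_0/2$ must therefore carry $w^\dagger$-mass at least $1/(2+2B^2)$. Each of them has $h_j\le\phi(z_j)/z_j^2\le4\phi(\theta_0/2)/\theta_0^2$. Since $\sum_jh_j=s^2\theta_0$,
$$s^2\theta_0^3\,e^{\theta_0^2/8}\le CJ. \tag{A8}$$
At $s=\sqrt2$, (A7) and (A8) give $n(s)\le C\log J\le C\sqrt T$. This is below $N-\frac12$ for large $T$.

Now suppose that $n(s)\le N-\frac12$. Because $J\ge N$, some $j$ has $1-p_j\ge1/(2J)$, and so $\psi_s(z_j)\le2J$. By (A7), $|z_j|\le k/s$, where $k=(1+B^2)\sqrt N$. If $s\ge k$, restricting the integral in $\psi_s$ to $[0,s/k]$ gives $\psi_s(z_j)\ge\phi(1)e^{-3/2}s/k$. In either case $s\le CJ\sqrt T$.

So $n(s)>N-\frac12$ for larger $s$, and (5) has a solution $s\ge\sqrt2$ by continuity. By (A7) and (A8), every such solution satisfies
$$cT\le s^2\theta_0^2\le s^2\|\theta\|^2\le N,\qquad s\le CJ\sqrt T,\qquad\theta_0^2\le CL. \tag{A9}$$
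Fix one solution for the rest of the proof.

**Step 4: a matching lower bound.** By the Crofton formula, $\Pr(\mathcal P)\ge\nu_N(\mathcal K)$.

We have $\Pi_{\mathcal K}g=Mv$ if and only if $v=(g_1-U\vartheta)_+$ with $\vartheta=U'v-g_2$. These are the Kuhn–Tucker conditions for the projection. It follows that
$$(x,\vartheta)\mapsto g=(x+U\vartheta,\ U'x_+-\vartheta)$$
is a piecewise linear bijection of $\mathbb R^{J+r}$, under which $v=x_+$. Its absolute Jacobian is $\det(I+U'DU)\ge1$, where $D=\operatorname{diag}(1\{x_j>0\})$.

The face containing $Mv$ in its relative interior has dimension $\#\{j:x_j>0\}$. Changing variables and integrating out the negative coordinates of $x$,
$$\nu_N(\mathcal K)\ge(2\pi)^{-r/2}\sum_{|\mathcal I|=N}A_{\mathcal I}\int f_{\mathcal I}(\vartheta)\,d\vartheta .$$
Here the sum is over subsets $\mathcal I\subset\{1,\dots,J\}$, and
$$A_{\mathcal I}=\int_{\mathbb R_+^{\mathcal I}}e^{-(\|v\|^2+\|U'v\|^2)/2}\,dv,\qquad f_{\mathcal I}(\vartheta)=e^{-\|\vartheta\|^2/2}\prod_{j\in\mathcal I}\phi(\vartheta'u_j)\prod_{j\notin\mathcal I}\Phi(\vartheta'u_j).$$

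Since $(\log\Phi)''\ge-1$, the Hessian of $\log f_{\mathcal I}$ is bounded below by $-(I+U'U)$. Expanding around $\theta$ and integrating the resulting Gaussian lower bound,
$$\int f_{\mathcal I}\ge(2\pi)^{r/2}\det(I+U'U)^{-1/2}f_{\mathcal I}(\theta).$$

In $A_{\mathcal I}$, replace $v$ by $v/s$ and use, with $b=U'v$, the identity
$$-\frac{\|b\|^2}{2s^2}=-\theta'b+\frac{s^2\|\theta\|^2}{2}-\frac{\|b-s^2\theta\|^2}{2s^2}.$$
Let $W=(\sum_jV_ju_j-s^2\theta)/s$ and $K=\#\{j:V_j>0\}$. Summing over $\mathcal I$ gives
$$\Pr(\mathcal P)\ge\det(I+U'U)^{-1/2}\,e^{\Lambda(s,\theta)}\ \mathbb E\big[1\{K=N\}\,e^{-\|W\|^2/2}\big]. \tag{A10}$$

The variable $K$ is a sum of independent Bernoulli variables with mean $N-\frac12$. Since $K\le J$, this forces $\Pr(K\ge N)\ge1/(2J)$. The law of such a sum is unimodal, with every mode within one of the mean (Darroch, 1964). Its probabilities are therefore nonincreasing from $N$ onwards, and $\Pr(K=N)\ge1/(2J^2)$.

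By (A5), $\mathbb EW=0$. By (A4) and (A9), each coordinate of $W$ satisfies
$$\log\mathbb Ee^{\tau W_l}\le C\tau^2s\theta_0\le C\tau^2\sqrt T\qquad\text{for }|\tau|\le1/B .$$
Apply Chernoff's bound with $|\tau|=B^{-1}(\log J/\sqrt T)^{1/2}$, which is admissible because $\log J\le\sqrt T$. For $C$ large enough, it gives $\Pr(\|W\|^2>C\sqrt T\log J)\le1/(4J^2)$.

Finally, $\det(I+U'U)\le(CJ)^r$. So (A10) yields
$$\Pr(\mathcal P)\ge\exp\big(\Lambda(s,\theta)-C\sqrt T\log J\big). \tag{A11}$$

**Step 5: conclusion.** Inequality (A2) with $a=0$, together with (A9) and (A11), proves the statement about $\log\Pr(\mathcal P)$.

For (6) we may assume $\varepsilon\le2B$, since otherwise the event is empty. If $\|d(w)-d^\dagger\|>\varepsilon$, then $e'(d(w)-d^\dagger)\ge\varepsilon'=\varepsilon/\sqrt F$ for one of the $2F$ signed coordinate vectors $e$. This is the inequality $a'U'w\ge0$, with $a=(-e'd^\dagger-\varepsilon',\ e')'$.

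We have $a'\theta=-\varepsilon'\theta_0$ and $\|a\|\le C$. Take $\beta=\varepsilon'\theta_0/\|a\|^2$. Using $s^2-1\ge s^2/2$ and (A9),
$$\frac{s^2-1}{2}\big(\|\theta\|^2-\|\theta+\beta a\|^2\big)=\frac{(s^2-1)\,\varepsilon'^2\theta_0^2}{2\|a\|^2}\ge cT\varepsilon^2 .$$
Divide (A2) by (A11), and sum over the $2F$ choices of $e$. ∎

#### A.1.4 Proposition 4

By (A6), $w_j^\dagger$ is proportional to $h_s(\theta_0(1+d^{\dagger\prime}d_j))$. With $V^*$ as in Step 2,
$$-(\log h_s)'(z)=z+\mathbb EV^*-\xi\,\mathbb EV .$$
We have $\mathbb EV^*=\mathbb EV^2/\mathbb EV\ge\mathbb EV$. For $z>0$, the variable $V^*$ is stochastically smaller than a gamma variable with shape 2 and rate $z$. Hence
$$z\le-(\log h_s)'(z)\le z+2/z,\qquad z>0. \tag{A12}$$
Write $\delta=\|d^\dagger\|$.

*(i)* The weight $w_j^\dagger$ is a nonincreasing function of $d^{\dagger\prime}d_j$. Chebyshev's sum inequality gives $\delta^2=\sum_jw^\dagger_j\,d^{\dagger\prime}d_j\le d^{\dagger\prime}\bar d$.

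*(ii)* If $\delta\ge1/(2B)$, the claim follows from $\|\bar d\|\le B$ and $L\ge1$. Otherwise all $z_j$ lie in $[\theta_0/2,3\theta_0/2]$. By (A12) and (A9), for all $j$ and $k$,
$$|\log(w_j^\dagger/w_k^\dagger)|\le x:=B(3\theta_0^2+8)\,\delta\le CL\delta .$$
If $x>1$, then $\delta\ge c/L$ and we are done. If $x\le1$, then $|Jw_j^\dagger-1|\le2x$ for all $j$. Thus $\|\bar d\|\le\delta+2Bx\le CL\delta$.

*(iii)* Since $\delta\le B$, we may assume that $\delta>0$ and that $L$ exceeds a large constant. Put $e=d^\dagger/\delta$ and $\delta'=\min(\rho\delta,1/2)$. By (A6), $\sum_jh_j\,e'd_j>0$.

Controls with $e'd_j>0$ contribute at most $JB\,h_s(\theta_0)$ to this sum. At least $\rho J$ controls have $e'd_j\le-\rho$, and together they contribute at most $-\rho^2J\,h_s(\theta_0(1-\delta'))$. By (A12),
$$\frac{B}{\rho^2}\ge\frac{h_s(\theta_0(1-\delta'))}{h_s(\theta_0)}\ge e^{\theta_0^2\delta'/2}.$$
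The same $\rho J$ controls have $p_j\ge1-\Phi(\theta_0)$, so $\rho J(1-\Phi(\theta_0))\le N$. Since $1-\Phi(x)\ge ce^{-2x^2/3}$ for $x\ge0$, this gives $\theta_0^2\ge L$ for large $L$. Thus $\delta'\le C/L<1/2$, and so $\delta\le C/L$.

Finally, integrating (6) gives
$$\big\|\mathbb E[d(\hat w)\mid\mathcal P]-d^\dagger\big\|\le CT^{-1/4}\sqrt{\log J}.$$
This is $o(1/L)$ when $(\log J)^6/T\to0$, and (7) follows from (ii) and (iii). ∎

#### A.1.5 Proposition 5

Start from the model with a random factor. Let $A=\sum_{t\le T}\lambda_t^2/\Omega$, and write $\theta=(\theta_0,\theta_1)$. For $\tau>-1$, let $\Pr_\tau$ be the model with factor variance $\Omega/(1+\tau)$. Its likelihood ratio with respect to the original model is $(1+\tau)^{T/2}e^{-\tau A/2}$.

Apply (A2) to $\Pr_\tau$ with $a=0$, the same $s$, and the vector $(\theta_0,\theta_1\sqrt{1+\tau})$. This leaves every $z_j$ unchanged. Dividing by (A11), and writing $\zeta=(s^2-1)\theta_1^2/T$, we obtain
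$$\mathbb E[e^{-\tau A/2}\mid\mathcal P]\le\exp\Big\{C\sqrt T\log J+\frac T2\big[\tau\zeta-\log(1+\tau)\big]\Big\}.$$
For $0<x\le1$, Chernoff's bound with $\tau=x$ and $\tau=-x/2$ gives
$$\Pr\big(|A/T-(1-\zeta)|>x\ \big|\ \mathcal P\big)\le2\exp\big(C\sqrt T\log J-Tx^2/8\big).$$
By (A9) and $|d^\dagger|\le B$, we have $0\le\zeta\le(N/T)B^2/(1+B^2)$, which is bounded away from one for large $T$. Hence $\Pr(c\le A/T\le2\mid\mathcal P)\ge1/2$ for large $T$.

Let $\mathcal B$ be the event in the statement. By (6), its constant $C$ can be chosen so that $\Pr(\mathcal B\mid\mathcal P)\le1/(2T)$. There is therefore a realization $\lambda$ with $c\le A/T\le2$ and $\Pr(\mathcal B\mid\mathcal P,\lambda)\le1/T$.

An orthogonal transformation of the time coordinates preserves both $\mathcal W$ and the law of the shocks. This conditional probability thus depends on $\lambda$ only through $A$. Take $\ell_T^2=\Omega A/T$. ∎

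### A.2 Details for Remarks 2 and 3

*Remark 2.* Consider the weights in $\Delta$ with all $w_j\le1/(\rho J)$. Their mismatches form a compact convex set. By Assumption 4, this set contains a point with $e'd<0$ for every unit vector $e$, so it contains the origin. Hence some $w^*\in\Delta$ has $d(w^*)=0$ and $\|w^*\|^2\le1/(\rho J)$.

For $\log J\le T$, Bernstein's inequality and a union bound give
$$\sup_{w\in\Delta}\big|\|Xw\|^2/T-Q(w)\big|\le\max_{j,k}|(X'X/T-S)_{jk}|=O_p\big(\sqrt{\log J/T}\big).$$
Comparing $\hat w$ with $w^*$ in (2) proves the claim.

*Remark 3.* Use (A2) with $a=0$, $\theta=(\sqrt{2\log J},0)$ and $s^2=T/(2\log J)$. Since $\psi_s(z)\le1+\phi(z)/z$ for $z>0$, we have $\sum_j\log\psi_s(z_j)\le(2\pi)^{-1/2}$. Also $(s^2-1)\|\theta\|^2\le T$. Thus $\Pr(\mathcal P)\le3e^{T/2}s^{F-T}$.
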